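\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1.}]}{\hfill$\Box$\end{trivlist}}
\begin{document}

\centerline{\bf \large Logarithmic poles and Morse integrals}
\smallskip
\centerline{\bf \large on compact complex manifolds}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the best constant for prescribing logarithmic poles, in any $(1,1)$-class on any compact complex manifold, is Demailly's infimum of Morse integrals. We then prove the Tosatti--Weinkove conjecture, in all dimensions, for nef classes with a potential that is at worst logarithmic along subvarieties of dimension at most $3$ or of Fujiki class $\mathcal C$. We also prove it for all nef classes on manifolds with a K\"ahler morphism to a $3$-fold.
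\end{abstract}

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n\ge 2$, and put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\overline\partial$. If $\beta$ is a smooth real $(1,1)$-form, a function $\vp\not\equiv-\infty$ is called $\beta$-plurisubharmonic if it is locally the sum of a plurisubharmonic function and a smooth one, and $\beta+dd^c\vp\ge0$ as a current. Given distinct points $x_1,\ldots,x_N$ and positive numbers $\tau_1,\ldots,\tau_N$, we ask whether there is such a function with
\begin{equation}\label{want}
\vp(z)\le\tau_j\log|z|+O(1)
\end{equation}
in coordinates centered at $x_j$, for every $j$.

From now on $\beta$ is closed. The answer depends only on the Bott--Chern class $[\beta]$, which consists of the forms $\beta+dd^cf$ with $f$ smooth. This class is nef if for each $\ve>0$ it contains a form greater than $-\ve\omega$, where $\omega$ is a Hermitian metric.

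For nef classes on K\"ahler manifolds, Demailly \cite{D2} constructed $\vp$ whenever $\sum_j\tau_j^n<\int_X\beta^n$. Tosatti and Weinkove \cite{TW} removed the K\"ahler assumption when $n\le3$, and when $X$ is Moishezon and $[\beta]$ is rational. They conjectured that it can always be removed.

The conjecture was proved for semipositive classes by Nguyen \cite{Ng}, and for classes with a bounded potential by Li, Wang and Zhou \cite{LWZ}. See \cite{SW, PSWZ} for versions with non-closed forms, or with potentials in the domain of definition of the Monge--Amp\`ere operator. By work of Ko\l odziej and Tosatti \cite{KT}, it also holds if the potentials in the definition of nefness can be chosen of size $o(\ve^{-\delta})$ with $\delta<1/(n-2)$. Finally, it holds when the Monge--Amp\`ere masses of smooth $\omega$-plurisubharmonic functions are uniformly bounded \cite{GL, Zh}. Xia and Zhang \cite{XZ} recently showed that such a bound can fail.

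We first find the exact constant for this problem, with no assumption on $X$ or $[\beta]$. For a real $(1,1)$-form $u$, let $u_+^n$ equal $u^n$ at the points where $u\ge0$, and zero elsewhere. Following Demailly \cite{D3}, consider the infimum of Morse integrals
$$M(\beta)=\inf_{f\in C^\infty(X,\mathbb R)}\int_X(\beta+dd^cf)_+^n.$$

\bigskip
\noindent{\bf Main Theorem} \, {\it Let $\beta$ be a closed real $(1,1)$-form on a connected compact complex manifold $X$ of dimension $n\ge2$.
\begin{enumerate}
\item[(a)] If $\sum_j\tau_j^n\le M(\beta)$, then for any distinct points $x_1,\ldots,x_N$ there is a $\beta$-plurisubharmonic function satisfying \eqref{want}.
\item[(b)] For every $c>M(\beta)$ there are distinct points $x_1,\ldots,x_N$ and equal weights $\tau_1=\cdots=\tau_N>0$, with $\sum_j\tau_j^n<c$, for which no such function exists.
\item[(c)] Suppose that $[\beta]$ is nef, and that {\bf either}
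\begin{enumerate}
\item[(i)] some smooth modification of $X$ has a K\"ahler morphism to a compact complex manifold of dimension at most $3$,
\end{enumerate}
{\bf or}
\begin{enumerate}
\item[(ii)] there is a $\beta$-plurisubharmonic function $\rho\ge C\log\dist(\cdot,A)-C$, where $C>0$ and $A\subsetneq X$ is a nonempty analytic set, each of whose irreducible components has dimension at most $3$ or is in class $\mathcal C$.
\end{enumerate}
Then $M(\beta)\ge\int_X\beta^n$. Hence a $\beta$-plurisubharmonic function satisfying \eqref{want} exists whenever $\sum_j\tau_j^n\le\int_X\beta^n$.
\end{enumerate}}
\medskip

Here class $\mathcal C$ consists of the irreducible compact complex spaces bimeromorphic to K\"ahler manifolds. A holomorphic map $g:Y\to S$ of compact manifolds is a K\"ahler morphism if $\kappa+g^*\gamma>0$ for some closed real $(1,1)$-form $\kappa$ on $Y$ and some Hermitian metric $\gamma$ on $S$. Projective morphisms are examples. Taking for $g$ the identity or a constant map, we see that (i) contains both cases of \cite{TW}.

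Case (ii) contains the results of \cite{Ng, LWZ} quoted above, by taking $A$ to be a point. It allows positive Lelong numbers, and it asks only for a lower bound on $\rho$. When $n=4$, every nonempty proper analytic set is allowed. So the conjecture holds on all compact complex $4$-folds for every nef class containing a positive current with analytic singularities, such as the class of a nef effective $\mathbb R$-divisor. The remarks after the proof weaken (ii) further, so that it also covers the growth condition of \cite{KT}, with the exponent doubled.

Parts (a) and (b) show that the Tosatti--Weinkove conjecture for a given class is \emph{equivalent} to the inequality $M(\beta)\ge\int_X\beta^n$. This is one half of the conjecture of Ko\l odziej and Tosatti \cite{KT} that $M(\beta)=\int_X\beta^n$ for nef classes. For nef classes, (a) can also be obtained by combining \cite{TW} with the argument of \cite[Section 3]{KT}. Our proof needs neither nefness nor a Monge--Amp\`ere equation. It uses duality with Gauduchon metrics, which has been applied to volumes and Morse integrals in \cite{Xi, To, LMMQ}. Sharpness was noted in \cite{TW} for one point of $\mathbb{CP}^n$. Part (b) gives it for every class on every manifold.

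For (c) we expand $\int_X\beta^n$ in powers of $\ve$ and use, as in \cite{TW}, that the linear term has a favorable sign. The difficulty is to bound the mixed masses in the remaining terms. We do this in Proposition \ref{mass}, by showing that a logarithmic lower bound on the potential lets us use Gauduchon or K\"ahler metrics defined only on smooth models of subvarieties of $A$.

We do not prove the conjecture for arbitrary nef classes when $n\ge4$. As explained at the end, allowing arbitrary $4$-dimensional components in (ii) would already settle it for all nef line bundles on $4$-folds.

\section{Proof of the Main Theorem}

We will use the following results, valid on any connected compact complex $n$-fold.
\begin{itemize}
\item (Gauduchon \cite{Ga}) Every Hermitian metric is conformal to a Gauduchon metric $\gamma$, that is, one with $dd^c\gamma^{n-1}=0$. For such $\gamma$, the equation $dd^ch\wedge\gamma^{n-1}=\Psi$ has a smooth solution whenever $\Psi$ is a smooth real top-degree form of integral zero.
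\item (Lamari \cite[Lemme 3.3]{La}) If a smooth real $(1,1)$-form $\theta$ satisfies $\int\theta\wedge\gamma^{n-1}\ge0$ for every Gauduchon metric $\gamma$, then a $\theta$-plurisubharmonic function exists.
\item (Cherrier \cite{Ch}) Given a Hermitian metric $\hat\omega$, a smooth function $F$ and $a>0$, there is a smooth $u$ with $\hat\omega+dd^cu>0$ and $(\hat\omega+dd^cu)^n=e^{au+F}\hat\omega^n$.
\end{itemize}

If $u$ has eigenvalues $u_i$ with respect to $\omega$, then $u_+^n=\prod_i\max(u_i,0)\,\omega^n$. Thus $u_+^n$ is continuous and increasing in $u$. In local coordinates we write $\omega_0=\frac12dd^c|z|^2$.

We also need regularized maxima and minima. Let $\vartheta_\delta$ be a smooth convex function with $\vartheta_\delta(t)=|t|$ for $|t|\ge\delta$, and put
$${\max}_\delta(a,b)=\tfrac12\big(a+b+\vartheta_\delta(a-b)\big),\qquad {\min}_\delta(a,b)=\tfrac12\big(a+b-\vartheta_\delta(a-b)\big).$$
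At each point, some convex combination of $dd^cf$ and $dd^cg$ lies below $dd^c\max_\delta(f,g)$ and above $dd^c\min_\delta(f,g)$.

\medskip
\noindent{\bf Part (a).} Choose a smooth function $\ell$ on $X\setminus\{x_1,\ldots,x_N\}$ equal to $\tau_j\log|z|$ near each $x_j$. Let $\hat X$ be the blow-up of $X$ at these points. For $s\in\mathbb R$, the form $\beta+s\,dd^c\ell$ extends to a smooth form $\beta_s$ on $\hat X$. If there is a $\beta_1$-plurisubharmonic function $u$ on $\hat X$, then $u$ is bounded above. So $\vp=\ell+u$ extends across the $x_j$ and is the function we want.

Suppose there is no such $u$. By Lamari's lemma, $\int_{\hat X}\beta_1\wedge\gamma^{n-1}<0$ for some Gauduchon metric $\gamma$ on $\hat X$. The same holds for $\beta_s$, for some $0<s<1$. Hence there is a smooth $h$ on $\hat X$ such that $\beta_s+dd^ch$ has constant negative trace with respect to $\gamma$. The function $f=s\ell+h$ is smooth on $X\setminus\{x_1,\ldots,x_N\}$, and
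\begin{equation}\label{super}
(\beta+dd^cf)_+^n=0,\qquad f=s\tau_j\log|z|+O(1)\ \text{ near }x_j.
\end{equation}

We now fill in the poles of $f$. Fix $s<s'<1$. Choose coordinate balls $B_j=\{|z|<1\}$ centered at $x_j$, relatively compact in their charts and with disjoint closures. Choose $K$ with $\beta\le K\,dd^c|z|^2$ on each of them. On $B_j$ put
$$g=s'\tau_j\log|z|-K|z|^2+b_j.$$
We take the constant $b_j$ so large that $g>f+1$ near $\partial B_j$. Avoiding countably many values of $b_j$, we also arrange that $\{f=g\}$ has measure zero. Since $s'>s$, there is a small $r>0$ with $g<f-1$ on $\{0<|z|\le2r\}$ in each ball.

As in \cite{D2}, take a smooth convex nondecreasing $\chi$, equal to $t$ for $t\ge0$ and constant for $t\le-1$. Define $g_r$ by replacing $\log|z|$ with $\chi(\log(|z|/r))+\log r$ in the formula for $g$. Then $g_r$ is smooth, $g_r=g$ for $|z|\ge r$, and
\begin{equation}\label{cap}
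\int_{B_j}(\beta+dd^cg_r)_+^n\le(s'\tau_j)^n\int_{B_j}\big(dd^c\chi(\log(|z|/r))\big)^n=(s'\tau_j)^n.
\end{equation}

For $0<\delta<1$, let $F_\delta$ equal $g_r$ on $\{|z|<2r\}$, $\min_\delta(f,g)$ on $\{r<|z|<1\}$, and $f$ outside the balls. This is a smooth function on $X$. The set $\Sigma_\delta=\{|f-g|\le\delta\}$ lies in the annuli $\{2r\le|z|\le1\}$, where $dd^cF_\delta$ is bounded above independently of $\delta$. Off $\Sigma_\delta$, the function $F_\delta$ agrees locally with $f$ or with $g_r$. So \eqref{super} and \eqref{cap} give
$$M(\beta)\le\int_X(\beta+dd^cF_\delta)^n_+\le\sum_j(s'\tau_j)^n+C\operatorname{Vol}(\Sigma_\delta).$$
Letting $\delta\to0$ gives $M(\beta)<\sum_j\tau_j^n$, a contradiction.

\medskip
\noindent{\bf Part (b).} Let $c>M(\beta)$. After changing the representative $\beta$ of the class, we can choose a Hermitian metric $\omega$ with
\begin{equation}\label{metric}
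\beta<\omega,\qquad\int_X\omega^n<c.
\end{equation}
To see this, take a representative with $\int_X\beta_+^n<c$, and replace its negative eigenvalues with respect to a fixed metric by zero. This gives a continuous semipositive form, at least $\beta$, whose top power is $\beta_+^n$. Now add a small positive form and approximate uniformly by a smooth one.

Let $\gamma=e^w\omega$ be Gauduchon, scaled so that $\int_X\gamma^n=\int_X\omega^n=:v$. H\"older's inequality gives
\begin{equation}\label{degree}
\int_X\beta\wedge\gamma^{n-1}<\int_Xe^{(n-1)w}\omega^n\le v<c.
\end{equation}

Fix $a>1$. Up to a null set, $X$ is a finite disjoint union of open coordinate sets on which $a^{-1}\omega_0\le\gamma\le a\omega_0$. By Vitali's covering theorem, these sets contain finitely many disjoint Euclidean balls $B_j$ with $\sum_j\int_{B_j}\gamma^n\ge v/a$. Let $x_j$ and $r_j$ be their centers and radii, and put $\tau_j=r_j^2$. Since $\int_{B_j}\omega_0^n=\tau_j^n$, we have
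$$a^{-n-1}v\le\sum_j\tau_j^n\le a^nv.$$
Suppose that $T=\beta+dd^c\vp\ge0$ and $\vp$ satisfies \eqref{want}. Then $T$ has Lelong number at least $\tau_j$ at $x_j$. Lelong's monotonicity formula \cite[Chapter III]{D4} gives $\int_{B_j}T\wedge\omega_0^{n-1}\ge\tau_jr_j^{2n-2}=\tau_j^n$. Hence
$$\int_X\beta\wedge\gamma^{n-1}=\int_XT\wedge\gamma^{n-1}\ge a^{1-n}\sum_j\tau_j^n\ge a^{-2n}v.$$
For $a$ close to $1$, this contradicts \eqref{degree}, and also $\sum_j\tau_j^n<c$.

It remains to make the weights equal. Choose $\tau>0$ and integers $k_j$ with $k_j\tau\ge\tau_j$ and $\sum_jk_j^n\tau^n<c$. Take disjoint coordinate unit polydiscs centered at the $x_j$, on which $\beta\le K\,dd^c|z|^2$. For $0<\delta<1$, replace $x_j$ by the $k_j^n$ zeros of
$$P(z)=\left(\frac{z_i^{k_j}-\delta}{1-\delta z_i^{k_j}}\right)_{1\le i\le n},$$
and give each of them the weight $\tau$.

Suppose that for every $\delta$ there is a solution $\vp_\delta$ for these points and weights, normalized by $\sup_X\vp_\delta=0$. The map $P$ is a proper self-map of the polydisc, unramified over $0$. Therefore
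$$\zeta\mapsto\max_{P(z)=\zeta}\big(\vp_\delta(z)+K(|z|^2-n)\big)$$
is plurisubharmonic, nonpositive, and at most $\tau\log|\zeta|+O(1)$. By the Schwarz lemma on lines through the origin, it is at most $\tau\log\max_i|\zeta_i|$. Thus $\vp_\delta\le\tau\log\max_i|P_i|+Kn$.

Along a sequence $\delta\to0$, the $\vp_\delta$ converge in $L^1$ to a $\beta$-plurisubharmonic $\vp$. Near $x_j$ it satisfies $\vp\le k_j\tau\log|z|+Kn$ almost everywhere, and hence everywhere. We have just shown that no such function exists. This proves (b).

\medskip
\noindent{\bf Part (c).} Morse integrals are unchanged by pullback under a modification $\mu$, so $M(\beta)\ge M(\mu^*\beta)$. Pullback also preserves nefness and the top self-intersection. In case (i) we may therefore assume that $X$ itself has the K\"ahler morphism.

Fix $c>M(\beta)$ and arrange \eqref{metric}, which does not affect the hypotheses. We must prove $\int_X\beta^n\le c$. Let $\eta$ be a Hermitian metric, to be chosen in each case, and let $\ve>0$ be so small that $\beta+2\ve\eta\le\omega$. Since $[\beta]$ is nef, Cherrier's theorem gives a smooth $\vp_\ve$ with
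\begin{equation}\label{ma}
\alpha:=\beta+2\ve\eta+dd^c\vp_\ve>0,\qquad\alpha^n=e^{\vp_\ve/\ve}\omega^n.
\end{equation}
(The use of a large exponent to approximate an envelope is due to Berman \cite{Be}.) At a maximum point of $\vp_\ve$ we have $\alpha\le\omega$. It follows that
\begin{equation}\label{top}
\vp_\ve\le0,\qquad\int_X\alpha^n<c.
\end{equation}

We begin with case (i). Take $\eta=\kappa+\sigma$, where $\sigma=g^*\gamma$. Enlarging $\gamma$, we may assume that it is Gauduchon. Since the base has dimension at most $3$, we have $dd^c\sigma^m=0$ for all $m\ge2$. The form $\theta=\alpha-2\ve\sigma$ equals $\beta+2\ve\kappa+dd^c\vp_\ve$, so for $m\ge2$
$$\int_X\theta^{n-m}\wedge\sigma^m=\int_X(\beta+2\ve\kappa)^{n-m}\wedge\sigma^m=O(1).$$
Expanding $\alpha=\theta+2\ve\sigma$, we get $\int_X\alpha^{n-m}\wedge\sigma^m=O(1)$ for $m\ge2$ as well. Therefore
$$\int_X(\beta+2\ve\kappa)^n=\int_X(\alpha-2\ve\sigma)^n=\int_X\alpha^n-2n\ve\int_X\alpha^{n-1}\wedge\sigma+O(\ve^2)\le c+O(\ve^2).$$
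Letting $\ve\to0$ finishes this case.

For case (ii) we need the following estimate, which is proved below.

\begin{proposition}\label{mass}
Let $p\ge1$. Let $A\subsetneq X$ be a nonempty analytic set, each of whose irreducible components has dimension at most $p+1$ or is in class $\mathcal C$. Put $\lambda=\min(\log\dist(\cdot,A),-1)$. There is a constant $C$ such that every smooth $\psi$ with $\omega+dd^c\psi\ge0$ and $\lambda\le\psi\le0$ satisfies
$$\int_X(\omega+dd^c\psi)^k\wedge\omega^{n-k}\le C,\qquad0\le k\le n-p.$$
\end{proposition}

Take $\eta=\omega$. After subtracting a constant from $\rho$, we have for some $\Lambda\ge1$
\begin{equation}\label{rho}
\beta+\ve\omega+dd^c\rho\ge0,\qquad\Lambda\lambda\le\rho\le0.
\end{equation}
The upper semicontinuous function $\rho-\vp_\ve$ attains a finite maximum at some point $x$. There $\beta+\ve\omega+dd^c\vp_\ve\ge0$, since otherwise $\rho-\vp_\ve$ would be strictly subharmonic on a small holomorphic disc through $x$. So $\alpha\ge\ve\omega$ at $x$, and \eqref{ma} gives $\vp_\ve(x)\ge n\ve\log\ve\ge-1$ for small $\ve$. Hence $\rho-\vp_\ve\le1$ on $X$, and
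$$2\Lambda\lambda\le\vp_\ve\le0.$$

The function $\psi=\vp_\ve/(2\Lambda)$ satisfies $2\Lambda(\omega+dd^c\psi)\ge\omega+dd^c\vp_\ve\ge\alpha$. Proposition \ref{mass} with $p=2$ therefore gives
\begin{equation}\label{mixed}
\int_X\alpha^k\wedge\omega^{n-k}\le C\Lambda^k,\qquad0\le k\le n-2.
\end{equation}
In the next expansion the term linear in $\ve$ is negative. So \eqref{top} and \eqref{mixed} give
\begin{equation}\label{final}
\int_X\beta^n=\int_X(\alpha-2\ve\omega)^n\le c+C\ve^2\Lambda^{n-2},
\end{equation}
with $C$ independent of $\ve$ and $\Lambda$. Letting $\ve\to0$ finishes case (ii).

\medskip
It remains to prove Proposition \ref{mass}. The first lemma controls the error terms that arise when we integrate by parts near a smooth hypersurface.

\begin{lemma}\label{error}
Let $(Y,\omega_Y)$ be a compact Hermitian $n$-fold and $D=\{s=0\}$ a smooth hypersurface, where $s$ is the canonical section of $\mathcal O(D)$. Choose a metric on $\mathcal O(D)$ with $t:=-\log|s|\ge1$. Let $K>0$, and let $\Phi$ be a smooth $(n-l,n-l)$-form on $Y$ whose pullback to $D$ is zero. Then
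$$\int_Y|u|\,\big|(dd^cu)^l\wedge\Phi\big|\le C$$
for all smooth $u$ with $K\omega_Y+dd^cu\ge0$ and $-Kt\le u\le0$, where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
It is enough to work near a given point of $Y$. There $v=u+C|z|^2$ is plurisubharmonic for a uniform $C$. We can write $(dd^cu)^l\wedge\Phi=\sum_{i\le l}(dd^cv)^i\wedge\Phi_i$, where the $\Phi_i$ are fixed smooth forms whose pullbacks to $D$ vanish.

The Chern--Levine--Nirenberg inequality \cite[Chapter III]{D4} states that, for $U'$ compact in an open set $U\subset\mathbb C^n$ and $w$ smooth and plurisubharmonic on $U$,
\begin{equation}\label{cln}
\int_{U'}\big|(dd^cw)^i\wedge\Psi\big|\le C(U',U)\,\|w\|^i_{L^\infty(U)}\,\|\Psi\|_{L^\infty(U')}
\end{equation}
for every continuous form $\Psi$ of complementary bidegree. This proves the estimate near points outside $D$, where $u$ is uniformly bounded.

Near a point of $D$, take coordinates $(z_1,z')$ on a neighborhood of the closed unit polydisc, with $D=\{z_1=0\}$. Put
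$$U=\{e^{-3}<|\zeta|<1,\ |z'|<1\},\qquad U'=\{e^{-2}\le|\zeta|\le e^{-1},\ |z'|\le1/2\},$$
and $F_j(\zeta,z')=(e^{-j}\zeta,z')$ for integers $j\ge0$. The sets $F_j(U')$ cover a neighborhood of our point, apart from the null set $D$.

On $U$ we have $|u\circ F_j|+|v\circ F_j|\le C(j+1)$. Each monomial of $\Phi_i$ either contains $dz_1$ or $d\bar z_1$, or has a coefficient vanishing on $D$. Hence $|F_j^*\Phi_i|\le Ce^{-j}$. Apply \eqref{cln} to $w=v\circ F_j$ and $\Psi=F_j^*\Phi_i$, and sum over $j$. The integral over the neighborhood is at most $C\sum_j(j+1)^{l+1}e^{-j}<\infty$.
\end{proof}

The second lemma replaces $A$ by smooth hypersurfaces.

\begin{lemma}\label{model}
For $A$ as in Proposition \ref{mass}, there is a finite composition $\mu:Y\to X$ of blow-ups with smooth centers with the following properties. The ideal of $A$ pulls back to the ideal of a divisor $\sum_ia_iD_i$ with simple normal crossing support. Each map $\mu|_{D_i}$ factors holomorphically through a connected compact manifold $S_i$ which is K\"ahler or has dimension at most $p+1$.
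\end{lemma}

\begin{proof}
We use Hironaka's principalization theorem (see \cite{BM}). On a compact manifold with a simple normal crossing divisor, any nonzero coherent ideal can be made invertible by finitely many blow-ups with smooth centers over its zero set. This can be done so that the preimages of the divisor and of the zero set together have simple normal crossings. Applying this to the ideal of $A$ gives the first property.

Call a component $D_i$ bad if it has no factorization as required. Choose a bad component $D$ for which $Z=\mu(D)$ has the largest dimension. Then $\dim Z>0$. The variety $Z$ is irreducible and lies in a component of $A$. Irreducible subvarieties of spaces in class $\mathcal C$ are in class $\mathcal C$ \cite{Fu, Va}. So there is a modification $S\to Z$, where $S$ is a manifold which is K\"ahler or has dimension at most $p+1$.

By Hironaka's Chow lemma \cite{Hi}, the blow-up of $Z$ along some nonzero coherent ideal $J\subset\mathcal O_Z$ factors through $S$. Let $\mathcal J\subset\mathcal O_X$ be the preimage of $J$. Its zero set is a proper analytic subset of $Z$. Principalize $\mathcal J\cdot\mathcal O_Y$, keeping simple normal crossings. On the strict transform $D'$ of $D$ the ideal $J$ becomes invertible. So $D'\to Z$ factors through the blow-up of $J$, and hence through $S$.

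The strict transform of a component which was not bad is still not bad. The new exceptional components map into the zero set of $\mathcal J$, so their images have dimension less than $\dim Z$. After finitely many such steps, the largest dimension of the image of a bad component has dropped. The process therefore ends with no bad components.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
Take $\mu:Y\to X$ from Lemma \ref{model} and put $\sigma=\mu^*\omega$. Since $\mu$ is a composition of blow-ups with smooth centers, there is a closed real $(1,1)$-form $\kappa$ such that $\omega_Y=\kappa+\sigma$ is a Hermitian metric. Let $t_i=-\log|s_i|\ge1$ be the function attached to $D_i$ as in Lemma \ref{error}. Local generators of the ideal of $A$ are $O(\dist(\cdot,A))$. Hence, for a constant $R>0$,
\begin{equation}\label{loj}
\psi\circ\mu\ge\lambda\circ\mu\ge-\sum_ia_it_i-C\ge-R\max_it_i.
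\end{equation}

We separate the components by setting
$$u_i={\max}_1\big(\psi\circ\mu,\,-(R+2)t_i\big)-1.$$
This function equals $\psi\circ\mu-1$ near $D_i$, so it is smooth on $Y$. There is a constant $K$, independent of $\psi$, with
$$\sigma\le K\omega_Y,\qquad K\omega_Y+dd^cu_i\ge0,\qquad-Kt_i\le u_i\le0.$$
By \eqref{loj}, we have $u_i=\psi\circ\mu-1$ near every point at which $t_i=\max_mt_m$. Every point of $Y$ has this property for some $i$, so
\begin{equation}\label{split}
\int_X(\omega+dd^c\psi)^k\wedge\omega^{n-k}\le\sum_i\int_Y(K\omega_Y+dd^cu_i)^k\wedge\sigma^{n-k}.
\end{equation}

Fix $i$ and drop it from the notation. Let $g:D\to S$ be the map given by Lemma \ref{model}. Choose a K\"ahler metric $\gamma$ on $S$ if there is one, and a Gauduchon metric otherwise. In the second case $\dim S\le p+1$, so in both cases
$$dd^c\gamma^m=0\qquad\text{for all }m\ge p.$$
Since $\mu|_D$ factors through $g$, we can scale $\gamma$ so that $g^*\gamma\ge\sigma|_D$. Using local holomorphic projections onto $D$ and a partition of unity, extend $g^*\gamma-\sigma|_D$ to a smooth semipositive $(1,1)$-form on $Y$. Adding $\sigma$, we obtain a form $\xi\ge\sigma$ with $\xi|_D=g^*\gamma$. In particular, the pullback of $dd^c\xi^m$ to $D$ vanishes for $m\ge p$.

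The corresponding term of \eqref{split} is at most $\int_Y(K\kappa+K\xi+dd^cu)^k\wedge\xi^{n-k}$. This is a fixed linear combination of the integrals
$$\int_Y(dd^cu)^l\wedge\kappa^{n-l-m}\wedge\xi^m,\qquad m\ge n-k\ge p.$$
Those with $l=0$ do not depend on $u$. For $l\ge1$, since $\kappa$ is closed, integration by parts turns the integral into
$$\int_Yu\,(dd^cu)^{l-1}\wedge\kappa^{n-l-m}\wedge dd^c\xi^m.$$
This is uniformly bounded by Lemma \ref{error}.
\end{proof}

The proof of the Main Theorem is complete. Q.E.D.

\bigskip
We end with four remarks. First, the proof of case (ii) used only \eqref{rho}, so $\rho$ may depend on $\ve$. By \eqref{final}, it is enough to have, for a sequence $\ve\to0$, some $(\beta+\ve\omega)$-plurisubharmonic functions $\rho_\ve$ and constants $\Lambda_\ve\ge1$ with
$$\Lambda_\ve\lambda\le\rho_\ve\le0,\qquad\ve^2\Lambda_\ve^{n-2}\to0.$$
Changing $\omega$ or the representative $\beta$ only multiplies $\ve$ and $\Lambda_\ve$ by constants. In particular, for $n\ge3$ the conjecture holds if the potentials in the definition of nefness can be chosen of size $o(\ve^{-2/(n-2)})$.

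Second, suppose in (ii) that each component of $A$ has dimension at most $2$ or is in class $\mathcal C$. Then Proposition \ref{mass} applies with $p=1$, and \eqref{mixed} also holds for $k=n-1$. Hence
$$M(\beta)\le\int_X(\beta+dd^c\vp_\ve)_+^n\le\int_X\alpha^n=\int_X\beta^n+O(\ve).$$
Thus $M(\beta)=\int_X\beta^n$, which is the full conjecture of Ko\l odziej and Tosatti for these classes. By (b), the constant $\int_X\beta^n$ is then optimal.

Third, suppose that (ii) holds, that $[\beta]=c_1(L)$ for a line bundle $L$, and that $\int_X\beta^n>0$. Where $\theta=\alpha-2\ve\omega$ has at least two negative eigenvalues, we have $|\theta^n|\le C\ve^2(\alpha+\omega)^{n-2}\wedge\omega^2$. By \eqref{mixed}, the integral of $\theta^n$ over the set where $\theta$ has at most one negative eigenvalue is positive for small $\ve$. By Demailly's holomorphic Morse inequalities \cite{D1}, this implies that $L$ is big. So $X$ is Moishezon.

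Finally, let $L$ be a nef line bundle on a compact complex $4$-fold $Z$, and let $X=\mathbb P(\mathcal O\oplus L)$ be the bundle of one-dimensional quotients. A metric on $L$ with curvature $u$ induces one on $\mathcal O_X(1)$ with curvature $au+\omega_{FS}$. Here $\omega_{FS}$ is the vertical Fubini--Study form, and $a:X\to[0,1]$ is uniformly distributed on each fiber. It follows that $\mathcal O_X(1)$ is nef, and integration along the fibers gives
$$\int_Xc_1(\mathcal O_X(1))^5=\int_Zc_1(L)^4,\qquad M\big(c_1(\mathcal O_X(1))\big)\le M\big(c_1(L)\big).$$
Moreover, $\mathcal O_X(1)$ has a section whose zero set is a copy of $Z$. So if (ii) could be extended to all $A$ of dimension $4$, the conjecture would follow for every nef line bundle on every $4$-fold.

\end{document}
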